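\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\title{A Short Proof of the Characterization of\\ Sybil-Proof Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Pan, Mazorra, Schlegel and Mamageishvili that non-wastefulness, symmetry, incentive compatibility and Sybil-proofness single out the second price auction when zero bids carry zero payments. The proof needs only their weak Sybil axiom, in which one extra bid accompanies a truthful one. It works directly from the axioms, without Myerson's lemma or any integration. A few more lines show that symmetry matters only for ties: the other axioms already force a second price auction.
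\end{abstract}

\section{Introduction}

A seller who cannot check identities must expect some buyers to enter under a second name, a \emph{Sybil}. A lottery rewards this behavior and a second price auction does not. One might hope for a compromise that is truthful, discourages Sybils, and still gives lower bidders some chance of winning. \citet[Theorem~1]{pan} proved that there is none if the good must always be allocated and bidders are treated symmetrically.

We give a simpler proof of their theorem (Theorem~\ref{main}). It is organized around one fact: \emph{a bidder whose value equals the highest competing bid $m$ earns nothing}. Given this fact, no bid can buy any part of the good at a unit price below $m$, and both the allocation and the payments can be read off. Removing lower bids can only help that bidder, so it is enough to prove the fact for two bidders. There it follows from a lower bound on payoffs and a count of the units allocated on a finite grid of bids.

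Apart from tie-breaking, symmetry enters this argument in one line. Replacing that line gives a characterization with no symmetry assumption (Proposition~\ref{nosym}).

\subsection{Related Work}

The closest work is the original proof of \citet{pan}, which is the only earlier proof we know. Two of our ideas come from it. Adding copies of a rival's bid to produce a harmonic series is the idea of their Lemma~1, and our Lemma~\ref{lower} has the statement of their Lemma~2. Our grid count is a finite form of their average over a uniformly distributed rival.

The simplification lies in how much less is needed around these ideas. The original proof starts from the integral formula of \citet{myerson} and proves three lemmas, beginning with a limit theorem for allocations in large populations. It then evaluates a double integral, passes twice from an almost-everywhere identity to a pointwise one, and extends the allocation rule by induction on the number of bidders. Below, one comparison of two types replaces the limit theorem. A finite sum replaces the integral formula, the double integral and both almost-everywhere arguments. Tracking the payoff at a tie reduces the last step to deleting bidders, and also yields the payments. The appendix of \citet{pan} has a quicker derivation of the payoff bound, but it assumes immunity to arbitrarily many simultaneous untruthful bids, which we do not.

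Bidding under false names was studied for combinatorial auctions by \citet{yokoo}. For a fixed population and deterministic allocations, \citet{ashlagi} characterize the Vickrey rule through anonymity in welfare; lotteries, the main concern here, are outside that setting. \citet{garimidi} obtain Sybil-proof procurement with several winners by giving up truthfulness.

\section{Model}

We use the model of \citet{pan}. A {\bf profile} $b\in\mathbb{R}_+^{\mathcal N}$ lists the bids of a finite non-empty set $\mathcal N\subset\mathbb N$ of identities, and $b_{-j}$ is the profile with identity $j$ removed. A {\bf (direct) mechanism} assigns to every profile shares $x_i(b)\ge0$, summing to at most one, and payments $p_i(b)\in\mathbb R$. Utility is linear, so the {\bf payoff} of a truthful bidder is
\[
U_i(b):=b_ix_i(b)-p_i(b).
\]
The axioms are required at all profiles and for all bidders.

\medskip
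\noindent{\bf Payment normalization}: $p_i(0,b_{-i})=0$.

\medskip
\noindent{\bf Non-wastefulness}: $\sum_{i\in\mathcal N}x_i(b)=1$.

\medskip
\noindent{\bf Symmetry}: Permuting the bids within $\mathcal N$ permutes the shares in the same way. We use only the consequence that equal bids receive equal shares.

\medskip
\noindent{\bf Incentive compatibility}: $U_i(b)\ge b_ix_i(z,b_{-i})-p_i(z,b_{-i})$ for all $z\ge0$.

\medskip
\noindent{\bf Sybil-proofness}: A truthful bidder $i$ does not gain from one additional bid under another name $j$. That is, for distinct $i,j\in\mathcal N$,
\[
U_i(b_{-j})\ge b_i\bigl(x_i(b)+x_j(b)\bigr)-p_i(b)-p_j(b).
\]

Let $m_i:=\max_{j\ne i}b_j$, with $m_i:=0$ for a lone bidder. A mechanism is a {\bf second price auction} if it divides the whole unit among the highest bidders and charges $p_i(b)=m_ix_i(b)$. It has {\bf symmetric tie-breaking} if the highest bidders receive equal shares.

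\begin{remark}\normalfont
\citet{pan} state the normalization as $p_i(0,b_{-i})\le0$. The first line of their proof asserts that equality follows, and the rest relies on equality. This is correct if payments are non-negative. If subsidies are allowed, equality has to be assumed, because otherwise the theorem is false.

To see this, use the symmetric second price auction except when there are exactly two bids and at least one is at most $1$. If both are at most $1$, split the good equally for free. If only one is, sell the good to the other bidder for $1/2$. In addition, pay a subsidy of $1$ to a lone bidder, and of $1/2$ to each bidder whenever there are exactly two. This mechanism is non-wasteful, symmetric and incentive compatible, and $p_i(0,b_{-i})\le0$. It is also Sybil-proof. A lone bidder earns $b_i+1$, and at most that with a Sybil. Any other bidder earns at least $\max\{b_i-m_i,0\}$, and at most that with a Sybil.
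\end{remark}

\section{Characterization Result}

\begin{theorem}[\citealp{pan}]\label{main}
The second price auction with symmetric tie-breaking satisfies payment normalization, non-wastefulness, symmetry, incentive compatibility and Sybil-proofness, and no other direct mechanism does.
\end{theorem}

\begin{proof}
In a second price auction a truthful bidder earns $\max\{b_i-m_i,0\}$. Any deviation, with or without a Sybil, buys at most one unit at a unit price of at least $m_i$, and so earns no more. The other three axioms are immediate.

Conversely, assume the axioms. With the other bids fixed and omitted from the notation, incentive compatibility reads
\begin{equation}\label{IC}
U_i(z')\ge U_i(z)+(z'-z)\,x_i(z)\qquad\text{for all }z,z'\ge0.
\end{equation}
Taking $z=0$ shows that payoffs are non-negative. Adding \eqref{IC} to the same inequality with $z$ and $z'$ exchanged shows that a bidder's share is non-decreasing in her bid. Since $U_j(b)\ge0$ means $p_j(b)\le b_jx_j(b)$, Sybil-proofness gives
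\begin{equation}\label{SP}
U_i(b_{-j})\ge U_i(b)+(b_i-b_j)\,x_j(b).
\end{equation}
In particular, deleting a bid $b_j\le b_i$ never lowers the payoff of $i$.

We need two lemmas about an arbitrary pair of identities, called $1$ and $2$ in either order. The first says that each does at least as well as by buying the good at the other's bid.

\begin{lemma}\label{lower}
$U_1(u,v)\ge u-v$ for all $u,v\ge0$.
\end{lemma}

\begin{proof}
Otherwise there is $w\in(v,u)$ with $\theta:=U_1(u,v)/(u-w)<1$. Add new identities bidding $v$ one at a time, and write $v^n$ for $n$ rival bids equal to $v$. By \eqref{IC} and \eqref{SP},
\[
(u-w)\,x_1(w,v^n)\le U_1(u,v^n)\le U_1(u,v),
\]
so $x_1(w,v^n)\le\theta$ for every $n$. By non-wastefulness and symmetry, each of the $n$ rivals receives at least $(1-\theta)/n$ at this profile. Hence \eqref{SP} gives
\[
U_1(w,v^n)\le U_1(w,v^{n-1})-\frac{(w-v)(1-\theta)}{n}\qquad(n\ge2).
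\]
As the harmonic series diverges, $U_1(w,v^n)$ eventually becomes negative, a contradiction.
\end{proof}

The second says that one unit of the good cannot support this bound and also leave a gain at a tie.

\begin{lemma}\label{tie}
$U_1(u,u)=0$ for all $u\ge0$.
\end{lemma}

\begin{proof}
Suppose $c:=U_1(u,u)>0$, so that $u>0$. For an integer $k\ge1$ let $\delta:=u/k$ and $G:=\{\delta,2\delta,\dots,k\delta\}$. By \eqref{IC}, $U_i(z)-U_i(z-\delta)\le\delta x_i(z)$. Summing over $z\in G$ gives, for each $v\in G$,
\[
S_1(v):=\delta\sum_{z\in G}x_1(z,v)\ge U_1(u,v),\qquad
S_2(v):=\delta\sum_{z\in G}x_2(v,z)\ge U_2(v,u).
\]
By Lemma~\ref{lower}, the $2k$ numbers $S_i(v)-(u-v)$ are non-negative. One unit is allocated at each of the $k^2$ profiles in $G\times G$, so these numbers add up to
\[
\delta k^2-\delta k(k-1)=u.
\]
But $x_1(z,v)=1-x_2(z,v)$ is non-increasing in $v$, so $S_1(v)\ge S_1(u)\ge c$. Thus every grid point $v\ge u-c/2$ contributes at least $c/2$ to the total, which therefore exceeds $u$ for large $k$. This is a contradiction.
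\end{proof}

Now fix any population, a bidder $i$ and the other bids, and let $m:=m_i$. We claim that $U_i(m)=0$. For a lone bidder this is payment normalization. Otherwise, delete all rivals except one who bids $m$. By \eqref{SP} this does not lower her payoff, and by Lemma~\ref{tie} the resulting payoff is zero.

Type $m$ therefore cannot earn a positive amount by bidding $z$, while type $z$ earns a non-negative amount by doing so:
\[
m\,x_i(z)\le p_i(z)\le z\,x_i(z)\qquad\text{for all }z\ge0.
\]
For $z<m$ this forces $x_i(z)=p_i(z)=0$, and for $z=m$ it gives $p_i(z)=m\,x_i(z)$. As the bidder and the profile were arbitrary, the whole unit goes to the highest bidders, in equal shares by symmetry. Finally, all bids $z>m$ win the whole unit, so by incentive compatibility they pay the same price. That price lies in $[m,z]$ for every $z>m$, so it is $m$.
\end{proof}

The same proof applies when values are restricted to an interval $[0,\bar v]$. It uses Sybil-proofness only for Sybils that bid at most their owner's value.

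\section{Extensions}
\subsection{Dropping Symmetry}

A second price auction with any tie-breaking rule satisfies the other four axioms. The proof above can be adapted to show that there are no further examples. The reason is that a Sybil may take any unused name, so a privilege attached to a name can be claimed by other bidders.

\begin{proposition}\label{nosym}
The direct mechanisms that satisfy payment normalization, non-wastefulness, incentive compatibility and Sybil-proofness are exactly the second price auctions, with arbitrary tie-breaking.
\end{proposition}

\begin{proof}
Only Lemma~\ref{lower} needs a new proof. If it fails, choose $v<t<w<u$ with $\theta:=U_1(u,v)/(u-w)<1$. Let $b$ be any profile in which bidder $1$ bids $w$, bidder $2$ bids $v$, and the remaining identities form a set $T$ of size $n\ge1$ and all bid $t$. As before, $x_1(b)\le\theta$.

Each $j\in T$ could be using identity $2$ as a Sybil. By \eqref{SP}, and then \eqref{IC} with $z'=0$,
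\[
(t-v)\,x_2(b)\le U_j(b_{-2})\le t\,x_j(b_{-2}).
\]
Summing over $j\in T$ gives $x_2(b)\le C/n$, where $C:=t/(t-v)$. Hence some $j\in T$ has $x_j(b)\ge(1-\theta)/n-C/n^2$. By \eqref{SP}, deleting this $j$ raises the payoff of bidder $1$ by at least $(w-t)x_j(b)$. Starting with $|T|=K$ and repeating until $T$ is empty, we obtain
\[
U_1(w,v)\ge(w-t)\sum_{n=1}^{K}\left(\frac{1-\theta}{n}-\frac{C}{n^2}\right).
\]
The right side tends to infinity with $K$, a contradiction.
\end{proof}

\section{Conclusion}

The characterization comes down to two facts about a pair of bidders. The threat of Sybils guarantees each of them the payoff of a second price auction, and a single unit of the good leaves no room to give them more. The proof of the first fact uses arbitrarily large populations, while a real system can process only a bounded number of bids. This suggests a quantitative problem.

\begin{question}
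If at most $K$ identities can take part and the axioms hold within this limit, what is the largest possible welfare loss for values in $[0,1]$, as a function of $K$?
\end{question}

\end{document}
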